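\documentclass[12pt,a4paper]{article}
\usepackage{geometry}
\usepackage{times}
\usepackage[UKenglish]{babel}
\usepackage{amsmath, amsfonts, amssymb, amsthm, enumerate, mathtools}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}
\renewcommand{\rho}{\varrho}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\newtheorem{Def}{Definition}[section]
\newenvironment{definition}{\begin{Def} \rm}{\end{Def}}
\newtheorem{lemma}[Def]{Lemma}
\newtheorem{proposition}[Def]{Proposition}
\newtheorem{theorem}[Def]{Theorem}
\newtheorem{corollary}[Def]{Corollary}
\newtheorem{example}[Def]{Example}

\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\KK}{{\mathbb K}}
\newcommand{\qi}{{\mathbf i}}
\newcommand{\qj}{{\mathbf j}}
\newcommand{\qk}{{\mathbf k}}
\newcommand{\herm}[2]{( #1 \,|\, #2 )}
\newcommand{\form}[1]{\langle #1 \rangle}
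\DeclareMathOperator{\tr}{tr}
\DeclarePairedDelimiter{\norm}{\lVert}{\rVert}

\begin{document}

\title{Gleason's Theorem over formally real fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\parindent0pt\parskip1ex

\noindent A state on an inner-product space is a probability measure on its lattice of subspaces. By Gleason's Theorem, the states on $\R^n$ and $\C^n$, $n \geq 3$, are given by density matrices. We consider the spaces $F^n$ and $F(i)^n$, where $F$ is any field that admits an order. A real place of $F$ and a density matrix determine a state, and we call the mixtures of such states Born states.

We show that, for $n \geq 2$, all states in dimension $n$ are Born states, whatever the field $F$, if and only if $n-1$ is not a power of $2$. The exceptional dimensions are thus $2, 3, 5, 9, 17, \ldots$, both in the real and in the complex case.

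For number fields, only the dimensions $2$ and $3$ are exceptional. In particular, Gleason's Theorem holds for $\Q^n$ and $\Q(i)^n$ if $n \geq 4$, and it fails if $n = 3$.

{\it Keywords:} Gleason's Theorem; frame functions; Hermitian spaces; orthogonality spaces; real places; sums of squares

{\it MSC:} 81P10; 06C15; 11E81; 12D15

\end{abstract}

\section{Introduction}
\label{sec:Introduction}

Quantum mechanics computes probabilities by the Born rule. Gleason \cite{Gle} discovered that there is no alternative: if non-negative numbers are assigned to the lines of $\R^n$ or $\C^n$, $n \geq 3$, so as to add up to $1$ on each orthogonal basis, then they come from a density matrix. The hypothesis refers to nothing but orthogonality. For this reason, the theorem is central to the programme, begun by Birkhoff and von Neumann \cite{BiNe}, of deriving the quantum formalism from simple structures such as ortholattices or orthogonality spaces.

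In finite dimensions, however, the usual axioms do not lead to $\R$ or $\C$. They lead to a Hermitian space over an unspecified division ring. We should therefore like to know whether the Born rule is a consequence of orthogonality itself or depends on the continuum of scalars.

Paseka and Vetterlein \cite{PaVe} met this question in their study of morphisms of orthogonality spaces. They excluded two-valued measures in the case that the fixed field is Euclidean, and they proposed to investigate Gleason's Theorem over non-classical fields. The simplest instance of the problem is older. In a letter to Pitowsky of 1998, Fuchs \cite{Fuc} asked whether the theorem can be derived over the rational complex field.

Several results are known in this vicinity; see also \cite{Dvu}. The rational unit sphere carries a two-valued measure of $2$-adic origin \cite{GoZa,Mey}, whereas the set of all lines of $\Q^3$ does not \cite{BMR}. Mushtari \cite{Mus1} studied trace representations of rational-valued measures on all idempotent rational matrices. This is a much larger domain than that of the orthogonal projections, for which see \cite{Mus2}. Keller \cite{Kel} showed that the $\sigma$-additive measures on certain infinite-dimensional spaces over power series fields are lifted from real residue spaces. Hrushovski and Pitowsky \cite{HrPi} obtained finite versions of the classical theorem by logical compactness. We are not aware of an earlier description of the states on $\Q^n$ for any $n \geq 3$. The familiar proofs \cite{Gle,Pir,CKM} normalise vectors and rotate about arbitrary axes by prescribed angles, and both operations require square roots.

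In the present paper, $F$ is an arbitrary formally real field, $K$ is $F$ or $F(i)$, and $K^n$ carries the standard inner product. There is an obvious supply of states. A place $\xi \colon F \to \R \cup \{\infty\}$ turns the orthogonal projections over $K$ into real or complex ones, and to these we may apply the Born rule. We may also average over $\xi$. Let us say that Gleason's Theorem holds for $K^n$ if there are no further states.

Our main result determines the dimensions $n \geq 2$ in which Gleason's Theorem holds for every $F$: they are exactly those for which $n-1$ is not a power of $2$. The well-known exception $n = 2$ is hence the first member of the sequence $2, 3, 5, 9, 17, \ldots$, whose other members are invisible over $\R$ and $\C$. For a system of two or more qubits, on the other hand, the Born rule is forced over every ordered field. We moreover settle the case of formally real number fields in all dimensions. The answer to Fuchs's question is affirmative for $n \geq 4$ and negative for $n = 3$.

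Since the theorem can fail in dimension $3$, we cannot use the customary reduction to this case, and in fact we do not use the classical theorem at all. We start in dimension $4$, where the quaternions act on the bounded measures and generate a $3 \times 3$ matrix algebra over a commutative Banach algebra. The characters of the latter provide the places. To pass to higher dimensions, we must reach vectors whose squared lengths are longer and longer sums of squares. Pfister's theory allows us to do so, except that one spare dimension is needed whenever a power of $2$ is crossed. Where it is missing, a valuation yields a counterexample.

Some of our tools are borrowed. We use Gelfand's trick to prove commutativity, von Staudt's constructions of sum and product, Harris's averaging of M\"obius transformations \cite{Har}, and the extreme point argument known from the Kadison--Dubois representation theorem. That homomorphisms of rotation groups give rise to places is familiar from Weisfeiler's work on real closed fields \cite{Wei}. One step in Proposition~\ref{prop:norm-group} adapts Piron's argument \cite{Pir}, and the idea of colouring lines by means of a valuation occurs in \cite{GoZa}.

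Section~\ref{sec:Linear-measures} introduces Born states and their signed counterparts, the linear measures. Sections~\ref{sec:Quaternions} and~\ref{sec:Complex} treat dimension $4$ in the real and the complex case, respectively. Section~\ref{sec:Vanishing} provides the two criteria on which the induction rests, and Section~\ref{sec:Exceptional} contains the counterexamples. The main theorem is proved in Section~\ref{sec:Gleason}, and Section~\ref{sec:Conclusion} lists what remains open.

\section{Real places and linear measures}
\label{sec:Linear-measures}

Throughout, $F$ is a formally real field, that is, $-1$ is not a sum of squares in $F$. We let $K$ be either $F$, with the identity as involution, or $F(i)$, with the usual conjugation. Accordingly, $\KK$ is $\R$ or $\C$, and $r = [K:F]$ is $1$ or $2$. On $K^n$, we have the standard basis $e_1, \ldots, e_n$ and the inner product $\herm x y = \sum x_a \bar y_a$. We put $q(x) = \herm x x$. The orthogonal projection onto a subspace $A$ is denoted by $p_A$, and the one onto the line through $x \neq 0$ by $p_x$.

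A {\it measure} on $K^n$ is a real-valued map $\mu$ on the set of subspaces such that $\mu(A+B) = \mu(A) + \mu(B)$ whenever $A \perp B$. It is a {\it state} if $\mu \geq 0$ and $\mu(K^n) = 1$. We write $\mu(x)$ for its value at the line through $x$.

A {\it real subspace} of $K^n$ is an $F$-subspace on which the inner product takes its values in $F$. The $K$-subspaces and the real subspaces will be called {\it admissible}. A {\it frame function} on an admissible subspace $W$ is a real function on $W \setminus \{0\}$ that has the same sum, called its {\it weight}, over each orthogonal basis of $W$. Frame functions restrict to frame functions on smaller admissible subspaces, and those on $K^n$ correspond to the measures. A {\it similarity} is a linear bijection that multiplies the inner product by a constant. The {\it coordinate planes} of an orthogonal basis are the planes spanned by two of its members.

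Let $\Sigma_m$ be the set of non-zero sums of $m$ squares in $F$; thus $\Sigma_{rn}$ is the set of non-zero values of $q$ on $K^n$. We write $\form{a_1, \ldots, a_m}$ for a diagonal quadratic form over $F$. The following facts will be used.
\begin{itemize}
\item[(W)] If $x, y \in K^n$ and $q(x) = q(y)$, there is a unitary map sending $x$ to $y$.
\item[(P)] If $N$ is a power of $2$, then $\Sigma_{rN}$ is a group and any non-zero $x \in K^N$ is the image of $e_1$ under a similarity of $K^N$.
\item[(S)] If $m$ is even and $g \in \Sigma_m$, then $\form{g,g} \cong \form{b,b}$ for some $b \in \Sigma_{m-1}$.
\end{itemize}
Here, (W) is Witt's theorem. Pfister's theorem states that $a \form{1, \ldots, 1} \cong \form{1, \ldots, 1}$ for any $a \in \Sigma_m$, provided that the dimension $m$ is a power of $2$ \cite[Chapter~X]{Lam1}. It implies (P) by (W) and by Jacobson's theorem that a Hermitian form over $F(i)$ is determined up to isometry by its quadratic form \cite[Chapter~10]{Sch}. For (S), write $g = g_1 + \ldots + g_{m/2}$, where each $g_l$ is a sum of two squares and $g_1 \neq 0$, and take $b = g_1 g$.

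Let $X$ be the set of places $\xi \colon F \to \R \cup \{\infty\}$, with the coarsest topology making all maps $\xi \mapsto \xi(a)$ continuous. Then $X$ is a non-empty compact Hausdorff space \cite[\S 9]{Lam2}. An element of $F$ that is finite at all places defines a member of the algebra $C(X)$ of continuous real functions. Let $O$ be the $\Q$-algebra generated by the elements $\frac 1 {1+t^2}$ and $\frac t {1+t^2}$, $t \in F$. These are finite at all places.

\begin{lemma} \label{lem:places}
The image of $O$ in $C(X)$ is dense. Moreover, if a subring $B$ of $F$ contains $\frac 1 {1+t^2}$ and $\frac t {1+t^2}$ for all $t \in F$, then any ring homomorphism $B \to \R$ extends to a place.
\end{lemma}

\begin{proof}
The values of $\xi$ at these two elements determine $\xi(t)$. Hence $O$ separates points and the Stone--Weierstrass theorem applies. For the second part, localise $B$ at the kernel. As one of $\frac 1 {1+t^2}$ and $\frac {t^2} {1+t^2}$ is outside the kernel, the localisation contains $t$ or $t^{-1}$. It is thus a valuation ring of $F$, and its residue field is embedded in $\R$.
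\end{proof}

We apply places to vectors and matrices coordinatewise, identifying $K$ with $F^r$ and $\KK$ with $\R^r$. Given $\xi$, any non-zero vector has an $F$-multiple $x$ such that $\xi(x)$ is finite and non-zero. Then $\xi(p_x) = p_{\xi(x)}$. Hence, for any subspace $A$, the matrix $\xi(p_A)$ is an orthogonal projection of the same rank as $p_A$ and depends continuously on $\xi$. Likewise, any $F$-subspace $W$ of $K^n$ determines a continuous family of $\R$-subspaces
\[ W_\xi \;=\; \{ \xi(x) \colon x \in W \text{ is finite at } \xi \} \]
of $\KK^n$. Dimensions, inclusions, and orthogonal decompositions are preserved.

\begin{definition}
A measure $\mu$ on $K^n$ is called {\it linear} if there are a Radon probability measure $\nu$ on $X$ and a $\nu$-integrable map $\rho$ from $X$ to the Hermitian $n \times n$ matrices over $\KK$ such that
\begin{equation} \label{fml:Born}
\mu(A) \;=\; \int_X \tr\big(\rho(\xi) \, \xi(p_A)\big) \, d\nu(\xi)
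\end{equation}
for all $A$. If each $\rho(\xi)$ can be chosen to be positive semidefinite and of trace $1$, we call $\mu$ a {\it Born state}. A function is {\it linear on} an admissible subspace $W$ if it agrees on $W \setminus \{0\}$ with a linear measure.
\end{definition}

By the Riesz representation theorem, $f$ is linear on $W$ exactly if $f(x)$ is a bounded linear functional of the continuous function $\xi \mapsto \xi(p_x)$. Constant functions are linear. Linearity is moreover preserved by similarities. Indeed, let $T$ be a similarity with multiplier $m$, extended $K$-linearly and by $0$ on $W^\perp$. Then $p_{Tx} = T p_x T^*/m$, and the coefficients $T_{ab} \bar T_{cd}/m$ are finite at all places because $\sum T_{ab} \bar T_{ab} = m \dim W$. We may therefore speak of linear functions on any quadratic space that embeds into some $F^n$.

\begin{lemma} \label{lem:infimum}
Let $\mu$ be given by {\rm (\ref{fml:Born})} and let $W \neq \{0\}$ be admissible. Let $m(\xi)$ be the minimum of $\herm{\rho(\xi)u}{u}$ over the unit vectors $u \in W_\xi$. Then the infimum of $\mu$ on $W \setminus \{0\}$ is $\int m \, d\nu$. If $W = K^n$ and $n \geq 2$, this is also the infimum over the vectors $x$ with $q(x) = 1$.
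\end{lemma}

\begin{proof}
Clearly, $\mu(x) \geq \int m \, d\nu$. Choose a minimising unit vector $u(\xi)$ measurably in $\xi$. By Lemma~\ref{lem:places}, $O$ is dense in $L^1(\nu)$, so there are $y_l \in O^{rn}$ with $\xi(y_l) \to u(\xi)$ almost everywhere. Let $x_l$ be the orthogonal projection of $y_l$ onto $W$ within $F^{rn}$. Then also $\xi(x_l) \to u(\xi)$ almost everywhere, and $\mu(x_l) \to \int m \, d\nu$ by dominated convergence.

For the last assertion, choose measurably a vector $v(\xi) \neq 0$ such that the reflection of $\R^{rn}$ along $v(\xi)$ maps $e_1$ to $u(\xi)$. Approximate $v$ by vectors $y_l$ as before, and let $x_l$ be the image of $e_1$ under the reflection of $F^{rn}$ along $y_l$.
\end{proof}

We say that $\rho(\xi)$ is {\it scalar on} $W_\xi$ if $\herm{\rho(\xi)u}{u}$ is the same for all unit vectors $u \in W_\xi$. If this holds almost everywhere, $\mu$ is evidently constant on $W \setminus \{0\}$.

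\begin{lemma} \label{lem:linear}
Let $W$ be an admissible subspace of dimension at least $2$.
\begin{enumerate}[\rm(1)]
\item Every linear state is a Born state.
\item If the measure {\rm (\ref{fml:Born})} vanishes on $W \setminus \{0\}$, then $\rho(\xi)$ is scalar on $W_\xi$ almost everywhere.
\item A linear function on $W$ that vanishes on the coordinate planes of an orthogonal basis of $W$ is zero.
\item Let $W$ be a plane and let $f$ be linear on $W$ with $|f| \leq 1$. Then, for any non-zero $x_l \in W$ and any $a_l \in \R$, we have $|\sum a_l f(x_l)| \leq 6 \max_\xi \norm{\sum a_l \xi(p_{x_l})}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Adding the scalar matrix $\int m \, d\nu - m(\xi)$ to $\rho(\xi)$ does not change $\mu$. Hence, if $\mu \geq 0$ on $W$, we may by Lemma~\ref{lem:infimum} assume that each $\rho(\xi)$ is positive semidefinite on $W_\xi$. Absorbing $\tr \rho$ into $\nu$, we get (1). In (4), let $\alpha$ be the maximum in question. The same remark, applied to the function $1+f$ of weight at most $4$, gives $|\sum a_l (1+f(x_l))| \leq 4\alpha$. Taking traces, we also have $|\sum a_l| \leq 2\alpha$, and (4) follows.

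Applying Lemma~\ref{lem:infimum} to $\mu$ and $-\mu$, we get (2). Finally, (3) follows from (2), because a Hermitian matrix that is scalar on all coordinate planes of an orthogonal basis is scalar on its span.
\end{proof}

The next two lemmas serve to combine linear measures on different subspaces.

\begin{lemma} \label{lem:fitting}
Let $n \geq 3$ and let the measure $\mu$ on $K^n$ be linear on all subspaces $Ke_a + Ke_b$ and $Fe_a + Fe_b + Fe_c$. Then $\mu$ agrees with a single linear measure on all the planes $Ke_a + Ke_b$.
\end{lemma}

\begin{proof}
We regard $\rho \, d\nu$ as a Hermitian matrix of Radon measures. Represent $\mu$ on $Ke_a + Ke_b$ by such a matrix, with off-diagonal entry $\Phi_{ab}$, and let $\Delta_{ab}$ be the $a$-th diagonal entry minus the $b$-th. By Lemma~\ref{lem:linear}(2), $\Delta_{ab}$ is determined by the values of $\mu$ on $Fe_a + Fe_b$. Linearity on $Fe_a + Fe_b + Fe_c$ thus gives $\Delta_{ab} + \Delta_{bc} = \Delta_{ac}$. Choose $\Phi_{11}$ of total mass $\mu(e_1)$ and put $\Phi_{aa} = \Phi_{11} + \Delta_{a1}$. On each coordinate plane, $(\Phi_{ab})$ differs from the given representation by a scalar matrix of total mass $0$.
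\end{proof}

\begin{lemma} \label{lem:gluing}
Let $n \geq 4$ and let the measure $\delta$ on $K^n$ vanish at all vectors with at most four non-zero coordinates. If $\delta$ is linear on a $K$-subspace $W$ of codimension at most $2$, then $\delta$ vanishes on $W$.
\end{lemma}

\begin{proof}
Represent $\delta$ on $W$ as in (\ref{fml:Born}). By Lemma~\ref{lem:linear}(2), for almost all $\xi$, the matrix $\rho(\xi)$ is scalar on $(W \cap U)_\xi$ for each subspace $U$ spanned by four standard basis vectors. Fix such a $\xi$. Write a basis of $W$ as the rows of a matrix and choose a maximal minor of least valuation at $\xi$. By Cramer's rule, $W$ has a basis $w_1, \ldots, w_d$ that is finite at $\xi$ and forms the identity matrix in the chosen columns. The $\xi(w_a)$ are a basis of $W_\xi$, and any two of the $w_a$ lie in a common $U$. Hence there is an $m$ such that $\herm{\rho(\xi)\xi(w_a)}{\xi(w_b)} = m \, \herm{\xi(w_a)}{\xi(w_b)}$ for all $a, b$. That is, $\rho(\xi)$ is scalar on $W_\xi$. So $\delta$ is constant on $W \setminus \{0\}$, and the constant is $\delta(w_1) = 0$.
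\end{proof}

\section{Frame functions on quaternion algebras}
\label{sec:Quaternions}

Our aim in this section is to show that the bounded measures on $F^4$ are linear.

For non-zero sums of squares $c$ and $b$, let $D = D(c,b)$ be the quaternion algebra over $F$ with the basis $1, \qi, \qj, \qk$, where $\qi^2 = -c$, $\qj^2 = -b$, and $\qk = \qi\qj = -\qj\qi$. It is a division algebra, and we regard it as a quadratic space with the norm form $q = \form{1,c,b,cb}$. Let $E$ be the space of pure quaternions. Each $g \in D^\times$ induces the rotation $\hat g \colon u \mapsto gug^{-1}$ of $E$. The orthogonal bases of $D$ are the quadruples $x, xu_1, xu_2, xu_3$, where $x \neq 0$ and $u_1, u_2, u_3$ is an orthogonal basis of $E$.

Multiplications by elements of $D^\times$ are similarities. Hence $D^\times$ acts on the frame functions of weight $0$ by $(R(g)f)(x) = f(xg)$, the action of $F^\times$ being trivial. For a non-zero $u \in E$, we define the idempotent
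\[ P_u \;=\; \tfrac 1 2 (1 + R(u)). \]
Note that $R(g) P_u R(g)^{-1} = P_{\hat g u}$.

\begin{lemma} \label{lem:idempotents}
Let $u \in E \setminus \{0\}$.
\begin{enumerate}[\rm(1)]
\item For any orthogonal basis $u_1, u_2, u_3$ of $E$, we have $P_{u_1} + P_{u_2} + P_{u_3} = 1$ and $P_{u_1} P_{u_2} = 0$.
\item For any $t \in F(u)^\times$, we have $R(t) P_u = P_u R(t) = P_u$.
\item For any $g \in D^\times$, there is a pure $v$ with $R(g)P_u = R(v)P_u$. Moreover, $P_u R(g) P_u = P_u R(g^{-1}) P_u$, and the operators of this form commute.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $1 + R(u_1) + R(u_2) + R(u_3) = 0$ and $R(u_1)R(u_2) = R(u_3)$, which gives (1). Thus $R(v) P_u = P_u R(v) = -P_u$ for any non-zero pure $v \perp u$. As $t = (tv)v^{-1}$ is a product of two such elements, (2) follows.

The plane $gF(u)$ contains a non-zero $v \in E$. By (2), $R(g)P_u = R(v)P_u$ and $P_u R(g^{-1}) = P_u R(v)$, whence $P_u R(g) P_u = P_u R(g^{-1}) P_u$. For pure $v$ and $w$, we have
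\[ 2 \, P_u R(v) P_u R(w) P_u \;=\; P_u R(vw) P_u + P_u R(vuw) P_u. \]
Up to scalars, the inverses of $vw$ and $vuw$ are $wv$ and $wuv$. Hence this expression is symmetric in $v$ and $w$.
\end{proof}

The following proposition is where the places come from.

\begin{proposition} \label{prop:circles}
A bounded frame function on $D(1,1)$ is linear on each plane that is similar to $\form{1,1}$.
\end{proposition}

\begin{proof}
Subtracting a constant, we may assume that the weight is $0$. The bounded frame functions of weight $0$ form a non-zero Banach space under the supremum norm, on which each $R(g)$ is an isometry. Let $\mathcal A$ be the real Banach algebra generated by these operators. By Lemma~\ref{lem:idempotents}(3), $A = P_\qi {\mathcal A} P_\qi$ is a commutative Banach algebra with unit $P_\qi$. We identify $E$ with $F^3$ by means of the basis $\qi, \qj, \qk$.

(a) We may identify $\mathcal A$ with the matrix algebra $M_3(A)$ in such a way that each $P_u$ is symmetric, the entries of each $R(g)$ have norm at most $1$, and $R(g) = \hat g$ whenever $\hat g$ is a signed permutation matrix.

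Proof of (a): Conjugation by $\tau = 1 + \qi + \qj + \qk$ permutes $\qi, \qj, \qk$ cyclically. By Lemma~\ref{lem:idempotents}(1), we get an isomorphism ${\mathcal A} \to M_3(A)$ by assigning to $T$ the entries $P_\qi R(\tau)^{1-a} \, T \, R(\tau)^{b-1} P_\qi$. By Lemma~\ref{lem:idempotents}(3), $R(g^{-1})$ is the transpose of $R(g)$, so $P_u$ is symmetric. The bound is clear. Finally, $P_\qi R(h) P_\qi$ is $\pm P_\qi$ if $\hat h \qi = \pm \qi$, and it is $0$ if $\hat h \qi \perp \qi$.

A vector $v \in A^3$ is unimodular if its coordinates generate the unit ideal. For such a $v$, we write $u \rhd v$ if $P_u A^3 = Av$. Note that $u \rhd v$ implies $\hat g u \rhd R(g) v$. In particular, $\rhd$ is invariant under signed permutations of the coordinates.

(b) If $u_1 \rhd v_1$, $\, u_2 \rhd v_2$, and the cross product $v = v_1 \times v_2$ is unimodular, then $u \rhd v$ for any non-zero $u \perp u_1, u_2$.

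Proof of (b): As $P_{u_l}$ is symmetric and $P_{u_l} P_u = 0$, any $w \in P_u A^3$ fulfils $v_1^T w = v_2^T w = 0$. Hence $w \times v = 0$ and so $w \in Av$. It follows that $P_u A^3 = \epsilon A v$ for an idempotent $\epsilon \in A$. Assume that $\epsilon \neq 1$. Then some character $A \to \C$ annihilates $\epsilon$ and hence the matrix $P_u$. Extend $u$ to an orthogonal basis $u, u', u''$. The images of $P_{u'}$ and $P_{u''}$ in $M_3(\C)$ add up to the identity. But each has rank at most $1$, since its corner is commutative by Lemma~\ref{lem:idempotents}(3). This is a contradiction.

Let $B$ consist of those $s \in F$ for which $(1,s,0) \rhd (1,\psi(s),0)$ for some, necessarily unique, $\psi(s) \in A$.

(c) $B$ is a subring containing $\Q$, and $\psi$ is a ring homomorphism.

Proof of (c): By (a), we have $0, 1 \in B = -B$, $\, \psi(0) = 0$, $\, \psi(1) = 1$, and $\psi(-s) = -\psi(s)$. Let $s, t \in B$ and put $\alpha = \psi(s)$, $\beta = \psi(t)$. Each of the following lines is an application of (b):
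\[ \begin{array}{lll}
(1,s,t) \rhd (1,\alpha,\beta) & \text{by orthogonality to} & (-s,1,0), \; (-t,0,1), \\
(-s-t,1,1) \rhd (-\alpha-\beta,1,1) & \text{by orthogonality to} & (1,s,t), \; (0,1,-1), \\
(1,s+t,0) \rhd (1,\alpha+\beta,0) & \text{by orthogonality to} & (-s-t,1,1), \; (0,0,1), \\
(1,s,st) \rhd (1,\alpha,\alpha\beta) & \text{by orthogonality to} & (-s,1,0), \; (0,-t,1), \\
(-st,0,1) \rhd (-\alpha\beta,0,1) & \text{by orthogonality to} & (1,s,st), \; (0,1,0).
\end{array} \]
Furthermore, if $\alpha$ is invertible, then $(s^{-1},1,0) \rhd (\alpha^{-1},1,0)$ and so $s^{-1} \in B$. Hence $\Q \subseteq B$.

(d) Let $c, s \in F$ and $c^2 + s^2 = 1$. Then $c, s \in B$ and $\norm{\psi(c)} \leq 1$. If $\hat g$ is the rotation about $\qk$ with the first column $(c,s,0)$, then $R(g) = \psi(\hat g)$.

Proof of (d): We have $R(g)P_\qk = P_\qk R(g) = P_\qk$, and $R(g)$ commutes with the quarter turn $R(1+\qk)$. Hence its columns are of the form $(\alpha,\beta,0)$, $(-\beta,\alpha,0)$, $(0,0,1)$. From $(1,0,1) \rhd (1,0,1)$, we get $(c,s,1) \rhd (\alpha,\beta,1)$. By (b), $(1,0,-c) \rhd (1,0,-\alpha)$ and $(0,1,-s) \rhd (0,1,-\beta)$. Thus $\psi(c) = \alpha$ and $\psi(s) = \beta$.

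Taking $c = \frac{1-t^2}{1+t^2}$ and $s = \frac{2t}{1+t^2}$, we see that $O \subseteq B$ and $\norm{\psi(\frac 1 {1+t^2})} \leq 1$ for all $t \in F$.

(e) For any $a \in O$, we have $\norm{\psi(a)} \leq \max_\xi |\xi(a)|$.

Proof of (e): Let $\chi \colon A \to \C$ be a character and $\phi = \chi \circ \psi$. For $t \in O$, the last inequality gives $|1 + \phi(t)^2| \geq 1$. If $\phi(a)$ were not real, we could find $t \in \Q + \Q a$ with $\phi(t)$ arbitrarily close to $i$, which is impossible. So $\phi$ is real on $O$ and, by Lemma~\ref{lem:places}, it agrees there with a place. Hence the spectral radius of $\alpha = \psi(a)$ is at most $\max_\xi |\xi(a)|$.

By rational scaling, it suffices to show that $\norm\alpha \leq 1$ if this maximum is less than $1$. Let $\zeta = e^{i\theta} \in \Q(i)$. The element $(\zeta + a)/(1 + \zeta a)$ of $F(i)$ has norm $1$, so (d) applies to its real part. Thus
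\[ \big(2\alpha + (1+\alpha^2)\cos\theta\big) \big(1 + 2\alpha\cos\theta + \alpha^2\big)^{-1}
\;=\; \operatorname{Re} \Big( (\zeta + \alpha) \sum_{l \geq 0} (-\zeta\alpha)^l \Big) \]
has norm at most $1$. By continuity, this holds for all real $\theta$. The mean value over $\theta \in [0,2\pi]$ is $\alpha$, and (e) is shown.

Consequently, $\psi|_O$ induces a bounded linear map $C(X) \to A$. For $g = y + z\qk$, the entries $c = \frac{y^2-z^2}{y^2+z^2}$ and $s = \frac{2yz}{y^2+z^2}$ of $\hat g$ are linear in $p_g$. By (d), $g \mapsto f(xg) = (R(g)f)(x)$ is therefore linear on $F(\qk)$, for any $x \neq 0$ and any bounded $f$ of weight $0$. Finally, a plane similar to $\form{1,1}$ is of the form $xF(u)$ with $u \in E$ and $q(u) = 1$. As $u$ is conjugate to $\qk$, it is a right translate of a plane $x'F(\qk)$, and the assertion follows.
\end{proof}

We next pass from planes to the whole algebra. For the real case, $b = 1$ would be enough, but the complex case requires other values.

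\begin{proposition} \label{prop:planes-to-algebra}
If a bounded frame function on $D(1,b)$ is linear on each plane similar to $\form{1,b}$, then it is linear.
\end{proposition}

\begin{proof}
The functions of weight $0$ that fulfil the hypothesis form an $R$-invariant space. Let $\mathcal A$ be the algebra of bounded operators on its closure in the supremum norm. Embed $D$ isometrically into some $F^n$. Let $\mathcal E$ be the $C(X)$-module of continuous maps $v \colon X \to \R^n$ with $v(\xi) \in E_\xi$, and let $\mathcal C$ be the Banach algebra of continuous fields of endomorphisms of the spaces $E_\xi$. We regard the projections $p_u$, $u \in E$, and the rotations $\hat g$, which are products of reflections, as elements of $\mathcal C$. For $u = \qj, \qk$, put ${\mathcal C}_u = (1-p_u) {\mathcal C} (1-p_u)$.

(a) For $u = \qj, \qk$, there is a bounded homomorphism $\pi_u \colon {\mathcal C}_u \to {\mathcal A}$ such that $\pi_u(p_v) = P_v$ for all non-zero pure $v \perp u$. The two homomorphisms agree on $C(X) p_\qi$.

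Proof of (a): Let $t_l \in F(\qj)^\times$ and let $a_l \in \R$ be such that $\sum a_l = 0$. At a place $\xi$, let $\theta_l$ be the angle from $1$ to $t_l$ in the plane $F(\qj)_\xi$. Then $\xi(\hat t_l)$ is the rotation by $2\theta_l$ about the axis of $\qj$, and
\[ \textstyle 2 \, \norm{\sum a_l \xi(p_{t_l})} \;=\; |\sum a_l e^{2i\theta_l}| \;=\; \norm{\sum a_l \xi(\hat t_l)}. \]
Applying Lemma~\ref{lem:linear}(4) to the planes $xF(\qj)$, we get
\begin{equation} \label{fml:estimate}
\textstyle \norm{\sum a_l R(t_l)} \;\leq\; 3 \, \norm{\sum a_l \hat t_l}.
\end{equation}
Consider the assignment $\hat g (1-p_\qj) \mapsto R(g)(1-P_\qj)$, where $g$ runs through the group $F(\qj)^\times \cup F(\qj)^\times \qi$. A linear combination of the left-hand sides has the form $T = T_1 + T_2 \hat\qi$, where $T_1$ and $T_2$ are combinations of the elements $\hat t(1-p_\qj) = \frac 1 2 (\hat t - \hat t \hat\qj)$, $t \in F(\qj)^\times$. At each place, $T_1$ is the part of $T$ commuting with the quarter turn and $T_2\hat\qi$ is the part anticommuting with it. Hence $\norm{T_1}, \norm{T_2} \leq \norm T$. By (\ref{fml:estimate}), the assignment extends to a bounded homomorphism $\pi_\qj$ on the closed linear span. As $\hat v = 2p_v - 1$ for pure $v$, it maps $p_v$ to $P_v$ if $v \perp \qj$.

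By Lemma~\ref{lem:linear}(2) and the Hahn--Banach theorem, the closed span of these $p_v$ contains all symmetric elements of ${\mathcal C}_\qj$ of trace $0$. The latter generate ${\mathcal C}_\qj$, as we see in each fibre and then by a partition of unity. So $\pi_\qj$ is defined on all of ${\mathcal C}_\qj$. With $g = 1 + \qi$, we have $\hat g \qj = \qk$ and we put $\pi_\qk(T) = R(g) \pi_\qj(\hat g^{-1} T \hat g) R(g)^{-1}$. By Lemma~\ref{lem:idempotents}(2), $\pi_\qk$ and $\pi_\qj$ agree on $C(X)p_\qi$.

(b) There is a bounded unital homomorphism $\pi \colon {\mathcal C} \to {\mathcal A}$ extending $\pi_\qj$ and $\pi_\qk$.

Proof of (b): For $a \in C(X)$, let $\pi_0(a) = \pi_\qj(a p_\qi)$. The unit vector $\qi$ defines an element of $\mathcal E$. For $v \in {\mathcal E}$, put
\[ \sigma(v) = \pi_\qj\big((1-p_\qj) v \, \qi^T\big) + \pi_\qk\big(p_\qj v \, \qi^T\big), \qquad
\sigma'(v) = \pi_\qj\big(\qi \, v^T (1-p_\qj)\big) + \pi_\qk\big(\qi \, v^T p_\qj\big). \]
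Then $\sigma(av) = \sigma(v)\pi_0(a)$ and $\sigma'(av) = \pi_0(a)\sigma'(v)$. Moreover, $\sigma'(v)\sigma(w) = \pi_0(v^T w)$, because the mixed terms contain the product of $P_\qj$ and $1-P_\qj$. Let $w_l = p_E e_l$, so that $\sum w_l w_l^T$ is the unit of $\mathcal C$, and define $\pi(T) = \sum \sigma(Tw_l) \sigma'(w_l)$. The above identities give $\pi(T)\sigma(v) = \sigma(Tv)$, so $\pi$ is multiplicative. They also give $\pi(vw^T) = \sigma(v)\sigma'(w)$, so $\pi$ extends $\pi_\qj$ and $\pi_\qk$. In particular, $\pi(1) = P_\qi + P_\qj + P_\qk = 1$.

(c) $\pi(p_u) = P_u$ for all non-zero $u \in E$.

Proof of (c): This holds on the planes $\qj^\perp$ and $\qk^\perp$ of $E$. Hence $\pi(\hat t) = R(t)$ for $t \in F(\qj)^\times$, and so it holds on each plane $\hat t (\qk^\perp)$ as well. Write $b = \sum y_l^2$ with $y_l \neq 0$ and consider the finitely many planes $\qj^\perp$, $\qk^\perp$, $\hat t_l(\qk^\perp)$, where $t_l = y_l + \qj$. Given $\xi$, there is an $l$ such that $\xi(b/y_l^2)$ is finite and non-zero. Then the angle of $\xi(\hat t_l)$ is not a multiple of a half turn. Thus at no place do our planes have a line in common.

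Given $u$, choose in each of these planes a non-zero vector orthogonal to $u$, and let $T$ be the sum of the corresponding projections. Then $\pi(T)P_u = 0$ by Lemma~\ref{lem:idempotents}(1). At each place, the chosen lines span the complement of the line of $u$. So $T$ is invertible in $(1-p_u){\mathcal C}(1-p_u)$, and we conclude $P_u = \pi(p_u)P_u$. For an orthogonal basis $u, u', u''$, it follows that $\pi(p_u)P_{u'} = \pi(p_u)P_{u''} = 0$. Hence $\pi(p_u) = \pi(p_u)(P_u + P_{u'} + P_{u''}) = P_u$.

Any $x \in D^\times$ is a product of two pure quaternions. By (c), we thus have $f(x) = (\pi(\hat x)f)(1)$. Finally, $\hat x v = x v \bar x/q(x) = \sum_{l,m} (p_x)_{lm} \, d_l v \bar d_m$, where $d_l = p_D e_l$ and the bar is the conjugation of $D$. A product of quaternions that are finite at a place is finite there, since $q$ is multiplicative. Hence $\hat x$ is a bounded linear function of $p_x$, and $f$ is linear.
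\end{proof}

As $D(1,1)$ is isometric to $F^4$, the two propositions yield the following.

\begin{theorem} \label{thm:real-four}
Every bounded measure on $F^4$ is linear.
\end{theorem}

\section{The complex case in dimension four}
\label{sec:Complex}

In this section, $K = F(i)$. We write the vectors of $K^4$ as pairs $(z,y)$, where $z, y \in K^2$, and we put $J(z_1,z_2) = (-\bar z_2, \bar z_1)$. Then $J$ is antilinear, $J^2 = -1$, $\, Jz \perp z$, and $q(Jz) = q(z)$.

\begin{lemma} \label{lem:real-forms}
A bounded measure on $K^4$ is linear on each real subspace that is similar to $\form{1,1,b,b}$ for some $b \in \Sigma_4$.
\end{lemma}

\begin{proof}
By (S), we may assume that $b \in \Sigma_3$. A real plane similar to $\form{1,b}$ has an orthogonal basis $x, y$ with $q(y) = b \, q(x)$. By (P) and (W), a similarity of $K^4$ maps $x$ to $e_1$ and $y$ into $Fe_2 + Fe_3 + Fe_4$. By Theorem~\ref{thm:real-four}, the measure is therefore linear on this plane. Now Proposition~\ref{prop:planes-to-algebra} applies.
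\end{proof}

\begin{lemma} \label{lem:complex-planes}
A bounded measure $\mu$ on $K^4$ is linear on each plane $Ke_a + Ke_b$.
\end{lemma}

\begin{proof}
We first claim that, for any $t \in K$ and $a \neq b$, the sum
\begin{equation} \label{fml:phase}
\mu(e_a + \omega t e_b) + \mu(e_a - \omega t e_b)
\end{equation}
is the same for all $\omega \in K$ with $\omega\bar\omega = 1$. We may assume $a = 1$ and $b = 3$. For a unitary $U$ of $K^2$, let $G(U)$ be the sum of the measures of the graphs of $tU$ and $-tU$. For any orthogonal basis $z, z'$ of $K^2$, this is the sum of the four numbers $\mu(z, \pm tUz)$ and $\mu(z', \pm tUz')$. Hence $G(US) = G(U)$ for any unitary $S$ with the eigenvalues $1$ and $-1$. Now
\[ \begin{pmatrix} \omega & 0 \\ 0 & \bar\omega \end{pmatrix} \;=\; \begin{pmatrix} 0 & \omega \\ \bar\omega & 0 \end{pmatrix} \begin{pmatrix} 0 & 1 \\ 1 & 0 \end{pmatrix} \]
is a product of two such maps, so $G(\operatorname{diag}(\omega,\omega'))$ depends only on $\omega\omega'$. Using the standard basis, we see that it is also a function of $\omega$ plus a function of $\omega'$. Therefore $\omega \mapsto G(\operatorname{diag}(\omega,1)) - G(1)$ is a homomorphism into $\R$. Being bounded, it is zero, and the claim follows.

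Let $\sigma$ be a signed $2 \times 2$ permutation matrix. The vectors $(z, \sigma\bar z)$ form a real subspace similar to $F^4$, on which $\mu$ agrees with a linear measure $\lambda$. The orthogonal vectors $(z, \sigma\bar z)$ and $(iz, -i\sigma\bar z)$ of this subspace span the same complex plane as $(z,0)$ and $(0,\sigma\bar z)$. Hence
\[ \mu(z,0) + \mu(0,\sigma\bar z) \;=\; \lambda(z,0) + \lambda(0,\sigma\bar z) \]
is a linear function of $z \in K^2$. By the case of the identity matrix, so is $\mu(\sigma z,0) + \mu(0,\sigma\bar z)$. Putting $f(z) = \mu(z,0)$, we conclude that $f - f \circ \sigma$ is linear.

It remains to observe that the average of the functions $f \circ \sigma$ is constant. At $(1,t)$, it is a quarter of
\[ f(1,t) + f(1,-t) + f(t,1) + f(-t,1) \;=\; f(1,t) + f(-\bar t,1) + f(1,-t) + f(\bar t,1), \]
where we have used the claim on (\ref{fml:phase}). The right-hand side is twice the weight of $f$. At $(0,1)$, the average is the same as at $(1,0)$.
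\end{proof}

\begin{theorem} \label{thm:complex-four}
Every bounded measure on $F(i)^4$ is linear.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:complex-planes}, Theorem~\ref{thm:real-four}, and Lemma~\ref{lem:fitting}, it suffices to show that a bounded measure $\delta$ vanishing on all planes $Ke_a + Ke_b$ is zero. For non-zero $z, y \in K^2$, let $W(z,y)$ be the real subspace with the orthogonal basis $(z,0)$, $(Jz,0)$, $(0,y)$, $(0,Jy)$. As $q(y)/q(z) \in \Sigma_4$, Lemma~\ref{lem:real-forms} shows that $\delta$ is linear on $W(z,y)$.

(a) $\delta(x) = 0$ if one coordinate of $x$ is $0$ and two further ones are in $F$.

Proof of (a): Up to a permutation of the coordinates, $x$ lies in the real subspace spanned by $e_1, e_2, we_3, we_4$ for some $w \in K^\times$. On this subspace, $\delta$ vanishes by Lemmas~\ref{lem:real-forms} and~\ref{lem:linear}(3).

(b) $\delta(x) = 0$ if one coordinate of $x$ is $0$.

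Proof of (b): We may assume that $x = (z,y)$, where $z = (1,0)$ and $y \neq 0$. The real plane $Fy + FJy$ contains a non-zero vector $y' = (s,w)$ with $s \in F$. Then $Jy' = (-\bar w, s)$ and $x \in W(z,y')$. By (a) and the assumption on $\delta$, the coordinate planes of the defining basis of $W(z,y')$ consist of zeros of $\delta$. Again, Lemma~\ref{lem:linear}(3) applies.

(c) $\delta(Jz, Jy) = \delta(Jz,-Jy) = -\delta(z,y)$.

Proof of (c): Let $J'$ be either of the maps $(z,y) \mapsto (Jz, \pm Jy)$. For $x \neq 0$, the complex plane spanned by $x$ and $J'x$ is $J'$-invariant. It contains a vector $v \neq 0$ whose first coordinate is $0$, and then the second coordinate of $J'v$ is $0$. By (b), $\delta(x) + \delta(J'x) = \delta(v) + \delta(J'v) = 0$.

Let now $z, y \neq 0$ and represent $\delta$ on $W(z,y)$ as in (\ref{fml:Born}). With $\alpha = q(z)/(q(z)+q(y))$, we have $p_{(z,y)} + p_{(z,-y)} = 2\alpha \, p_{(z,0)} + 2(1-\alpha) \, p_{(0,y)}$, and likewise for $Jz$ and $Jy$. By Lemma~\ref{lem:linear}(2), $\rho(\xi)$ takes almost everywhere the same value on the lines of $(z,0)$ and $(Jz,0)$, and also on those of $(0,y)$ and $(0,Jy)$. Hence
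\[ \delta(z,y) + \delta(z,-y) \;=\; \delta(Jz,Jy) + \delta(Jz,-Jy). \]
By (c), the left-hand side is $2\delta(z,y)$ and the right-hand side is $-2\delta(z,y)$. So $\delta = 0$.
\end{proof}

\section{Two vanishing criteria}
\label{sec:Vanishing}

In higher dimensions, we shall encounter measures that vanish at all $x$ for which $q(x)$ is a sufficiently short sum of squares. To reach the remaining vectors, we will place them in suitable quaternion algebras and apply one of the two propositions of this section. Neither requires boundedness.

\begin{proposition} \label{prop:hyperplanes}
A frame function $f$ on $D(c,b)$ that vanishes on the four hyperplanes $1^\perp, \qi^\perp, \qj^\perp, \qk^\perp$ is zero.
\end{proposition}

\begin{proof}
The weight of $f$ is $0$. Let $x \neq 0$ and $u \in \{\qi,\qj,\qk\}$. The plane $xF(u)$ contains a non-zero $v \perp 1$, and then $vu \perp u$. Hence $f(x) + f(xu) = f(v) + f(vu) = 0$. Adding these three equations, we get $2f(x) = 0$.
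\end{proof}

The second criterion lies deeper and depends on $b$ being a sum of squares. We isolate the part of the argument in which this is used.

\begin{lemma} \label{lem:subgroup}
Let $b$ be a non-zero sum of squares. Let $S \subseteq F$ be such that $0 \in S = -S$ and the following holds:
\begin{itemize}
\item[\rm (S1)] For any $s \in F^\times$, exactly one of $s$ and $\frac 1 {bs}$ is in $S$.
\item[\rm (S2)] For any $t \in F$ with $bt^2 \neq 1$, we have $\frac{2t}{1-bt^2} \in S$.
\item[\rm (S3)] For any $s, s' \in S$ and $t \in F$, we have $\frac{s + t^2 s'}{1+t^2} \in S$.
\end{itemize}
Then $S$ is an additive subgroup of $F$.
\end{lemma}

\begin{proof}
By (S3), $S$ is closed under midpoints. So $M = \bigcup_{l \geq 0} 2^l S$ is a group, and it suffices to show that $2S \subseteq S$. For an additive map $\phi \colon M \to \R$, let $\norm\phi = \sup_S |\phi|$. The set $\Omega$ of those $\phi$ with $\norm\phi \leq 1$ is convex and compact in the topology of pointwise convergence.

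(a) If $s \in S$ and $2s \notin S$, there is an extreme point $\phi$ of $\Omega$ with $\phi(s) \neq 0$.

Proof of (a): For $x \in M$, let $\gamma(x)$ be the infimum of the numbers $m/2^l$ such that $2^l x$ is a sum of $m$ elements of $S$. Then $\gamma$ is even and subadditive, and $\gamma(2x) = 2\gamma(x)$. Hence $\gamma$ extends to a seminorm on the rational span of $M$. We have $\gamma \leq 1$ on $S$, and $\gamma(x) < 1$ implies $x \in S$ because $S$ contains $0$ and is closed under midpoints. Thus $\gamma(s) \geq \frac 1 2$. The Hahn--Banach and Krein--Milman theorems give the assertion.

(b) For any extreme point $\phi \neq 0$, there is a place $\xi$ such that $\phi(ax) = \xi(a)\phi(x)$ whenever $x, ax \in M$ and $\xi(a)$ is finite.

Proof of (b): Let $B$ be the ring of those $a \in F$ for which $aM \subseteq M$ and $x \mapsto \phi(ax)$ is a real multiple of $\phi$. Clearly, $\frac 1 2 \in B$. Let $a = \frac 1 {1+t^2}$. By (S3), $\phi_1(x) = \phi(ax)$ and $\phi_2(x) = \phi((1-a)x)$ are defined on $M$, and $\norm{\phi_1} + \norm{\phi_2} \leq 1$. As $\phi = \phi_1 + \phi_2$ is extreme, we have $\norm\phi = 1$ and $\phi_1 = \norm{\phi_1}\phi$. So $a \in B$. For $t \neq -1$ and $t' = \frac{1-t}{1+t}$, we moreover have $\frac t {1+t^2} = \frac 1 {1+t'^2} - \frac 1 2 \in B$. By Lemma~\ref{lem:places}, the homomorphism $B \to \R$ given by the multipliers extends to a place $\xi$. If $\xi(a)$ is finite and $x, ax \in M$, then $\xi(\frac 1 {1+a^2}) \, \phi(ax) = \xi(\frac a {1+a^2}) \, \phi(x)$, and (b) follows.

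(c) For $\phi$ and $\xi$ as in (b), $\phi(x) \neq 0$ implies $\xi(bx^2) = \infty$.

Proof of (c): As $b$ is a sum of squares, there is a $t$ such that $\xi(bt^2)$ is finite and positive. Multiplying $t$ by a rational, we can make $\xi(bt^2)$ distinct from but arbitrarily close to $1$. Then $s = \frac{2t}{1-bt^2} \in S$, and $\xi(bs^2)$ is finite and arbitrarily large. If $\xi(bx^2)$ is finite, it follows that $|\phi(x)| = |\xi(x/s) \, \phi(s)| \leq |\xi(x/s)|$ is arbitrarily small.

Assume now that $s \in S$ and $2s \notin S$. By (S1), $s' = \frac 1 {2bs}$ likewise fulfils $s' \in S$ and $2s' \notin S$. Choose $\phi, \xi$ for $s$ and $\phi', \xi'$ for $s'$ according to (a) and (b). By (c), $\xi(bs^2) = \infty$ and $\xi'(bs^2) = 0$. For a positive integer $m$, let
\[ a \;=\; \frac{m \, b^2s^4 + m^{-1}}{b^2s^4 + 1}. \]
Then $\xi(a) = \xi'(a^{-1}) = m$. By (S1), one of $as$ and $2s'/a$ is in $S$. By (b), this means that $m |\phi(s)| \leq 1$ or $2m |\phi'(s')| \leq 1$. For large $m$, both are false.
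\end{proof}

\begin{proposition} \label{prop:norm-group}
Let $G$ be a subgroup of $F^\times$ containing the non-zero values of $\form{1,1}$ and $\form{1,b}$. A frame function on $D = D(1,b)$ that vanishes at all $x$ with $q(x) \in G$ is zero.
\end{proposition}

\begin{proof}
The group $H = \{ x \in D^\times \colon q(x) \in G \}$ contains $F(\qi)^\times$, $F(\qj)^\times$, and all commutators. A frame function $f$ vanishing on $H$ has weight $0$. Let $\mathcal A$ and $\mathcal B$ be the real linear spans of $R(D^\times)$ and $R(H)$, respectively, acting on all frame functions of weight $0$. As the functional $T \mapsto (Tf)(1)$ vanishes on $\mathcal B$, it suffices to show that ${\mathcal B} = {\mathcal A}$. Note that $\mathcal B$ is a subalgebra that is invariant under conjugation by each $R(g)$.

(a) $\mathcal B$ contains the ideal $\mathcal I$ of $\mathcal A$ generated by $1 - P_\qi$.

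Proof of (a): By the invariance under conjugation, we only need to show that $R(x)(1-P_\qi) \in {\mathcal B}$ for any $x \in D^\times$. This is clear if $x \in H$. Otherwise, $x = y(1+u)$, where $y \in F(\qi)^\times$ and $u \in F(\qi)^\times \qj$. Then $y, u \in H$, and $R(x)P_u = R(y)P_u \in {\mathcal B}$ by Lemma~\ref{lem:idempotents}(2). For $g = 1 + \qi$, we have $\hat g u = \qi u$ and $g^{-1}xg \in Hx$. Hence also
\[ R(x) P_{\qi u} \;=\; R(g) \, R(g^{-1}xg) P_u \, R(g)^{-1} \;\in\; {\mathcal B}. \]
As $P_u + P_{\qi u} = 1 - P_\qi$, (a) is shown.

In ${\mathcal A}/{\mathcal I}$, we have $P_\qi = 1$. By Lemma~\ref{lem:idempotents}(3), the square of each $R(x)$ is then $1$. So ${\mathcal A}/{\mathcal I}$ is commutative, and both ${\mathcal A}/{\mathcal I}$ and ${\mathcal B}/{\mathcal I}$ are spanned by idempotents. By Stone duality, the two algebras coincide if the latter separates the homomorphisms ${\mathcal A}/{\mathcal I} \to \R$. Such a homomorphism gives rise to a character $\chi \colon D^\times \to \{1,-1\}$ that is a frame function of weight $0$, is trivial on $F(\qi)^\times$, and fulfils $\chi(\qj) = \chi(\qk) = -1$. It remains to show that $\chi$ is determined by
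\[ S \;=\; \{ s \in F \colon \chi(1 + s\qj) = 1 \}. \]
Note that $\chi(1+s\qk) = \chi(1+s\qj)$, these elements being conjugate. Moreover, since $\chi$ is a frame function with the values $\pm 1$, the following holds: if $x \perp y$ and $\chi(x) = \chi(y)$, then $\chi$ is constant on the plane spanned by $x$ and $y$.

(b) If $\chi(1 + s\qj + t\qk) = 1$, then $s, t \in S$.

Proof of (b): If $s \notin S$, then $\chi$ is $-1$ at the orthogonal vectors $1 + s\qj$ and $\qk$, hence at $1 + s\qj + t\qk$. For $t$, we argue in the same way.

(c) For any $s, s' \in S$ and $t \in F$, we have $\chi\big(1 + \frac{s + t^2s'}{1+t^2} \, \qj + \frac{t(s'-s)}{1+t^2} \, \qk\big) = 1$.

Proof of (c): $\chi$ is $1$ at the orthogonal vectors $1 + s\qj$ and $\qi(1 + s'\qj)$, hence at $1 + s\qj + t\qi(1+s'\qj)$. Multiply this element from the left by $(1+t\qi)^{-1}$.

By (b) and (c), $S$ fulfils (S3). Conjugation by $\qi$ shows that $S = -S$. Furthermore, (S1) follows from $\qj(1+s\qj) = -bs(1 - \frac 1 {bs} \qj)$, and (S2) follows from $(1+t\qj)^2 = 1 - bt^2 + 2t\qj$. By Lemma~\ref{lem:subgroup}, $S$ is a group. Given $s, t \in S$, we may thus apply (c) to the triple $s-t$, $s+t$, $1$, and we obtain the converse of (b). So $S$ determines $\chi$ on the elements $1 + s\qj + t\qk$. Together with $F(\qi)^\times$ and $\qj$, these generate $D^\times$.
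\end{proof}

\section{The exceptional dimensions}
\label{sec:Exceptional}

We now construct states that are not Born states. They come from valuations whose residue fields are not formally real.

Let $v \colon F^\times \to {\mathbb Z}$ be a discrete valuation with uniformiser $\varpi$ and residue characteristic $\neq 2$. If $K = F(i)$, assume that $-1$ is not a square in the residue field. Then $v$ extends uniquely to $K$, with the same uniformiser, and the residue field $\kappa$ of $K$ inherits the involution. We call $v$ {\it critical} for $n$ if the standard form on $\kappa^n$ has Witt index $1$, that is, if there is a non-zero isotropic vector but no totally isotropic plane.

\begin{proposition} \label{prop:critical}
If $F$ has a valuation that is critical for $n$, then there is a state on $K^n$ that is not linear.
\end{proposition}

\begin{proof}
We represent each line by a primitive vector $x$, that is, by an integral vector with non-zero reduction. We call $x$ odd if $m = v(q(x))$ is odd. In this case, let $L(x)$ be the reduction of $\varpi^m p_x$. It is a non-zero matrix over $\kappa$ and depends only on the line. Odd vectors exist. Indeed, let $x$ lift a non-zero isotropic vector. If $v(q(x)) > 1$, replace $x$ by $x + \varpi w$, where $w$ is integral and $\herm x w = 1$.

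We claim that $L(x') = -L(x)$ for any orthogonal odd vectors $x$ and $x'$. Their reductions are isotropic and orthogonal, hence proportional. Multiplying $x'$ by a unit, we may therefore write $x' = x + \varpi^l w$, where $l \geq 1$, $w$ is integral, and the reductions of $x$ and $w$ are independent. From $x' \perp x$, we get
\[ q(x) = -\varpi^l \herm w x, \qquad q(x') = -q(x) + \varpi^{2l} q(w). \]
Assume that $m = v(q(x)) > 2l$. Then the reductions of $w$ and $x$ are orthogonal. As the Witt index is $1$, $q(w)$ is a unit, and $v(q(x')) = 2l$ is even, a contradiction. Since $m$ is odd, we conclude $m < 2l$. Hence $q(x')/q(x)$ reduces to $-1$, and the claim follows.

In particular, no three odd vectors are mutually orthogonal. Moreover, the product of the values of $q$ on an orthogonal basis is $d \bar d$, where $d$ is the determinant. So each orthogonal basis contains either no odd vector or exactly two.

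Choose a map $\epsilon$ from the non-zero matrices over $\kappa$ to $\{1,-1\}$ with $\epsilon(-L) = -\epsilon(L)$. Let $f(x) = \epsilon(L(x))$ if $x$ is odd, and $f(x) = 0$ otherwise. Then $f$ is a non-zero frame function of weight $0$, and $\frac 1 n (1+f)$ defines a state. As $f$ vanishes at all unit vectors, Lemma~\ref{lem:infimum}, applied to $f$ and $-f$, shows that $f$ is not linear.
\end{proof}

\begin{example} \label{ex:generic}
Let $n = 2^k + 1$, where $k \geq 0$, and put $m = r2^k$. Let $F = \R(t_1, \ldots, t_m)$ and let $v$ belong to the irreducible polynomial $1 + t_1^2 + \ldots + t_m^2$. By a theorem of Pfister {\rm \cite[Chapter~XI]{Lam1}}, $-1$ is a sum of $m$, but not of fewer, squares in the residue field of $F$. Hence the standard form is isotropic on $\kappa^n$ and anisotropic on the hyperplane $\kappa^{n-1}$. So $v$ is critical for $n$.
\end{example}

\begin{example} \label{ex:number-fields}
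Let $F$ be a formally real number field. By Chebotarev's theorem, we may choose a prime of $F$ not dividing $2$ that splits in $F(i)$ if $r = 1$, and that is inert in $F(i)$ if $r = 2$. The standard form on $\kappa^2$ is then isotropic. So the valuation is critical for $n = 2$ and for $n = 3$.
\end{example}

\begin{example}
For $\Q^3$, we may also use the prime $3$. Let $x$ be a vector of coprime integers and write $q(x) = 3^m u$, where $3 \nmid u$. If $m$ is odd, the first diagonal entry of $L(x)$ is $u$ modulo $3$. Hence
\[ \mu(x) \;=\; \begin{cases}
1/3 & \text{if $m$ is even,} \\
2/3 & \text{if $m$ is odd and $u \equiv 1 \pmod 3$,} \\
0 & \text{if $m$ is odd and $u \equiv 2 \pmod 3$}
\end{cases} \]
defines a state on $\Q^3$ that is not given by a density matrix.
\end{example}

\section{Gleason's Theorem}
\label{sec:Gleason}

It remains to carry out the induction on the dimension. Each step begins as follows.

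\begin{lemma} \label{lem:step}
Let $4 \leq n' < n \leq n'+2$ and assume that all bounded measures on $K^{n'}$ are linear. Then any bounded measure on $K^n$ is the sum of a linear measure and a measure $\delta$ such that $\delta(x) = 0$ whenever $q(x) \in \Sigma_{rn'}$.
\end{lemma}

\begin{proof}
The given measure is linear on each subspace isometric to $K^{n'}$. By Lemma~\ref{lem:fitting}, we may subtract a linear measure such that the difference $\delta$ vanishes on all planes $Ke_a + Ke_b$. By Lemma~\ref{lem:linear}(3), $\delta$ vanishes at all vectors with at most four non-zero coordinates. By Lemma~\ref{lem:gluing}, it then vanishes on each subspace isometric to $K^{n'}$. By (W), any $x$ with $q(x) \in \Sigma_{rn'}$ lies in such a subspace.
\end{proof}

\begin{theorem} \label{thm:bounded}
Let $n \geq 4$ be such that $n-1$ is not a power of $2$. Then every bounded measure on $K^n$ is linear.
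\end{theorem}

\begin{proof}
For $n = 4$, this is Theorem~\ref{thm:real-four} or~\ref{thm:complex-four}. Otherwise, $n = N + m$, where $N \geq 4$ is a power of $2$ and $2 \leq m \leq N$. Let $n' = N$ if $m = 2$, and $n' = n-1$ if $m \geq 3$. By induction, the theorem holds for $n'$. Let $\delta$ be as in Lemma~\ref{lem:step}, and let $x \neq 0$. We have to show that $\delta(x) = 0$.

{\it Case 1.} $m = 2$. Write $x = y + z$, where $y \in K^N$ and $z$ lies in the complementary $K^2$. We may assume that $y, z \neq 0$, since otherwise $q(x) \in \Sigma_{rN}$. By (P), there are $y' \perp y$ in $K^N$ and $z' \perp z$ in $K^2$ such that $q(y') = q(y)$ and $q(z') = q(z)$. Let $W$ be the real subspace spanned by $z, z', y, y'$. Then $x \in W$.

The group $G = \Sigma_{rN}$ contains $q(z)$ and $g = q(y)/q(z)$. By (S), there is a $b \in \Sigma_{rN-1}$ such that
\[ W \;\cong\; q(z) \form{1,1,g,g} \;\cong\; q(z) \form{1,1,b,b}. \]
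Thus there is a similarity $D(1,b) \to W$ whose multiplier is in $G$. It turns $\delta$ into a frame function on $D(1,b)$ that vanishes at all elements whose norm is in $G$. Because $b \in \Sigma_{rN-1}$, the non-zero values of $\form{1,b}$ are in $G$, and so are those of $\form{1,1}$. By Proposition~\ref{prop:norm-group}, $\delta$ vanishes on $W$.

{\it Case 2.} $m \geq 3$. Now $\delta$ vanishes at each vector with a zero coordinate. We may hence assume that $x = y + z + e_n$, where $y \in K^N$ and $z \in K^{m-1}$ are non-zero and occupy the first $N$ and the next $m-1$ coordinates, respectively. Put $c = q(z)$. As $c \in \Sigma_{r(N-1)}$, there is by (P) a vector $y' \perp y$ in $K^N$ such that $q(y') = c \, q(y)$.

The real plane $Fy + Fy'$ contains a vector $y_1 \neq 0$ one of whose $rN$ coordinates over $F$ is $0$. Thus $b = q(y_1) \in \Sigma_{rN-1}$. The plane has the determinant $c$ modulo squares, so it contains a vector $y_2 \perp y_1$ with $q(y_2) = cb$. The real subspace $W$ with the orthogonal basis $e_n, z, y_1, y_2$ contains $x$, and we identify it with $D(c,b)$.

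We check that $\delta$ vanishes on the four hyperplanes of Proposition~\ref{prop:hyperplanes}. If $e_n$ or $z$ is omitted from the basis, the vectors in the span have a zero coordinate. If $y_2$ is omitted, the values of $q = \form{1,c,b}$ are sums of
\[ 1 + r(m-1) + (rN - 1) \;=\; r(n-1) \]
squares. If $y_1$ is omitted, they have the form $s^2 + c(t^2 + bu^2)$. Both $c$ and $t^2 + bu^2$ are sums of $rN$ squares, hence so is their product. So these values are sums of $rN + 1 \leq r(n-1)$ squares. We conclude that $\delta$ vanishes on $W$.
\end{proof}

The positive and the negative results now fit together.

\begin{theorem} \label{thm:main}
For $n \geq 2$, the following are equivalent:
\begin{enumerate}[\rm(1)]
\item For every formally real field $F$, each state on $F^n$ is a Born state.
\item For every formally real field $F$, each state on $F(i)^n$ is a Born state.
\item $n$ is not of the form $2^k + 1$, where $k \geq 0$.
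\end{enumerate}
\end{theorem}

\begin{proof}
States are bounded. Hence (3) implies (1) and (2) by Theorem~\ref{thm:bounded} and Lemma~\ref{lem:linear}(1). If (3) fails, then so do (1) and (2), by Proposition~\ref{prop:critical} and Example~\ref{ex:generic}.
\end{proof}

Over a particular field, exceptions in high dimensions can occur only if there are long sums of squares.

\begin{corollary} \label{cor:Pythagoras}
Let $n \geq 4$ and assume that $\Sigma_{rn} = \Sigma_{r(n-1)}$. Then each state on $K^n$ is a Born state.
\end{corollary}

\begin{proof}
By Theorem~\ref{thm:main}, we may assume that $n-1 \geq 4$ is a power of $2$. Theorem~\ref{thm:bounded} then applies to $n' = n-1$, and the measure $\delta$ of Lemma~\ref{lem:step} is zero by assumption. The assertion follows from Lemma~\ref{lem:linear}(1).
\end{proof}

\begin{corollary} \label{cor:rational}
Let $F$ be a formally real number field, let $\sigma_1, \ldots, \sigma_s$ be its real embeddings, and let $n \geq 2$. Then the following holds if and only if $n \geq 4$: each state on $K^n$ is of the form
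\[ \mu(A) \;=\; \sum_{l=1}^s \tr\big(\rho_l \, \sigma_l(p_A)\big), \]
where the $\rho_l$ are positive semidefinite matrices over $\KK$ whose traces add up to $1$.

In particular, all states on $\Q^n$ and on $\Q(i)^n$ are given by density matrices if $n \geq 4$, and this is false for both spaces if $n = 3$.
\end{corollary}

\begin{proof}
The real places of $F$ are its real embeddings. By Siegel's theorem, each sum of squares in $F$ is a sum of four squares \cite[Chapter~XI]{Lam1}. So Corollary~\ref{cor:Pythagoras} covers $n \geq 5$, and Theorem~\ref{thm:main} covers $n = 4$. For $n = 2$ and $n = 3$, we apply Proposition~\ref{prop:critical} and Example~\ref{ex:number-fields}.
\end{proof}

\section{Conclusion}
\label{sec:Conclusion}

We have asked to which extent the Born rule is a consequence of the orthogonality relation alone. For the standard spaces over an ordered field and its complexification, neither completeness nor the Archimedean property nor the existence of square roots is needed, provided that the dimension is not of the form $2^k+1$. A place maps the orthogonality space of lines of $K^n$ to that of $\R^n$ or $\C^n$, and every state is a mixture of classical states pulled back along such maps. The real and complex Hilbert spaces thus reappear in the probabilities even when they are absent from the geometry.

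Our results leave three matters open. First, in an exceptional dimension, we do not have a characterisation of the fields over which Gleason's Theorem holds. One may ask whether critical valuations are the only obstruction; in dimension $3$, our method gives no positive result at all. Second, we have assumed an orthonormal basis. For other anisotropic forms, Proposition~\ref{prop:critical} suggests that the Witt indices over residue fields are the invariants to consider. Third, we have not treated general fields with involution or skew fields. For the latter, a substitute for Pfister's multiplicativity would have to be found.

\end{document}
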